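\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Jin}{J_{\rm in}}
\newcommand{\Jout}{J_{\rm out}}
\begin{document}
\title{Ergodic Convex Billiards with an Elliptic 2-Periodic Orbit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A nonzero Birkhoff coefficient makes an elliptic periodic orbit stable, and a billiard with a stable orbit is not ergodic. Oliffson Kamphorst and Pinto de Carvalho left open whether a billiard can be ergodic and still have an elliptic orbit. We show that it can. For every odd $q\ge3$ we cut two opposite corners off a square along short polynomial arcs. The resulting convex billiard is hyperbolic and Bernoulli, and it has an elliptic 2-periodic orbit with eigenvalues $e^{\pm2\pi i/q}$. For $q\ge5$ this orbit satisfies every hypothesis of their stability criterion except the nonvanishing of the first Birkhoff coefficient.
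\end{abstract}

\section{Introduction}

Let $\Omega$ be a bounded convex region of the plane whose boundary is made of finitely many analytic arcs. A particle moves in $\Omega$ along straight lines and bounces off the boundary by the mirror law. A bounce is recorded by the arclength $s$ and the angle $\psi$ with the normal. Passing from one bounce to the next defines the billiard map $T$ on the set $M$ of bounces. It preserves the area $\cos\psi\,ds\,d\psi$.

An orbit of period $n$ is elliptic when the eigenvalues $\mu,\bar\mu$ of $DT^n$ lie on the unit circle and $\mu^2\ne1$. If $\mu^j\neq1$ for $j\le4$, the first Birkhoff coefficient $\tau_1$ is defined, and by Moser's theorem \cite{SM} the orbit is stable when $\tau_1\ne0$. Oliffson Kamphorst and Pinto de Carvalho \cite{KP} computed $\tau_1$ for all such orbits of period two. For two equal mirrors at distance $L$, whose radius of curvature satisfies $R'=0$ at the bounces, their formula reads
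\begin{equation}\label{tau}
\tau_1=-\frac1{4R}-\frac{L\,R''}{4(L-2R)} .
\end{equation}

A stable orbit has small invariant neighbourhoods, so it rules out ergodicity. The criterion is silent when $\tau_1=0$ and at resonances. In their first footnote, the authors of \cite{KP} recall the ergodic disc map with an elliptic fixed point built by Anosov and Katok \cite{AK}, and leave open whether a billiard can have this property. We answer this question.

\begin{theorem}\label{main}
For every odd $q\ge3$ there is a convex table, bounded by four segments and two polynomial arcs of positive curvature, such that:
\begin{enumerate}
\item[(a)] the billiard has an elliptic 2-periodic orbit with eigenvalues $e^{\pm2\pi i/q}$;
\item[(b)] $T$ has nonzero Lyapunov exponents almost everywhere, and it is ergodic and Bernoulli on all of $M$.
\end{enumerate}
\end{theorem}

In fact we prove a converse to the stability criterion at these eigenvalues. Take two symmetric mirrors with $L=R(1+\cos\frac\pi q)$. If one of $\tau_1,\dots,\tau_{(q-3)/2}$ is nonzero, the orbit is stable in every table containing the mirrors. If they all vanish and the next coefficient of the normal form does not, then short pieces of the same mirrors belong to an ergodic table (Theorem \ref{precise}). The case $q=3$ is a resonance excluded in \cite{KP}, while for $q\ge5$ the orbit is non-resonant in the sense of that paper.

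Our tables have corners and flat sides. Some such feature is needed, since smooth tables of positive curvature have caustics \cite{La}. Our rotation numbers are rational, unlike those of \cite{AK}, and we do not settle the irrational case.

Section 2 studies the motion between the two mirrors. Section 3 builds the table and its invariant cones, Section 4 proves ergodicity, and Section 5 gives the examples.

Related works on stability are \cite{DKP} and \cite{BG}, which make elliptic orbits stable by perturbation, \cite{JZ}, which computes $\tau_2$, and \cite{Gr}, which finds islands near hyperbolic tables. Local instability at resonances is classical \cite{SM}; the issue here is to exclude islands everywhere in phase space. Ergodic convex billiards go back to Bunimovich \cite{Bu}; see \cite{DM} for a general theory and \cite{FH} for recent strictly convex examples. As far as we know, no billiard previously proved ergodic has an elliptic orbit. The closest case we know is a lemon billiard whose 2-periodic orbit is parabolic, and for which ergodicity is suggested numerically \cite{CMZZ,JZ}.

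Several ideas are borrowed. Near the orbit our map resembles the smooth models of pronged singularities of Katok and Gerber \cite{Ka,GK}, and we control it by a quadratic form in the manner of Lewowicz \cite{Le}. Away from the orbit we use defocusing cones, following Wojtkowski \cite{Wo}, and the focusing property of short arcs found by Donnay \cite{Do}. In place of a local ergodic theorem \cite{LW} we use an argument with functions of bounded variation.

\section{Non linear analysis at an odd resonance}

Let $q\ge3$ be odd, and let $f$ be real analytic near $0$ with
$$f(0)=f'(0)=0,\qquad f''(0)=\frac1R=1+\cos\frac\pi q .$$
Note that $R\le2/3$. The mirrors are $y=-\frac12+f(x)$ and $y=\frac12-f(x)$, and the 2-periodic orbit lies on $x=0$. Identify the mirrors by the reflection $y\mapsto-y$. One bounce is then the map $G(x,p)=(x',p')$ given by
$$p=-\partial_x\mathcal L,\quad p'=\partial_{x'}\mathcal L,\qquad
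\mathcal L=\sqrt{(x'-x)^2+(1-f(x)-f(x'))^2},$$
and $T^2=G^2$ near the orbit. The linearized equation is
\begin{equation}\label{lin}
x_{j+1}+x_{j-1}=2x_j\cos\beta,\qquad \beta=\pi-\pi/q .
\end{equation}
In the coordinate $z=x+ip/\sin\beta$, the linear part of $G$ is multiplication by $\lambda=e^{-i\beta}$, a primitive $q$-th root of unity. The orbit is elliptic, with $\mu=\lambda^2=e^{2\pi i/q}$.

A polynomial change of coordinate $Z=z+O(|z|^2)$ removes the non-resonant terms of degree less than $q$:
\begin{equation}\label{nf}
G(Z)=\lambda\Big(Z+\sum_{k=1}^{(q-3)/2}\gamma_kZ|Z|^{2k}+\gamma\bar Z^{q-1}\Big)+O(|Z|^q).
\end{equation}
The first nonzero $\gamma_k$, if there is one, is a purely imaginary multiple of the Birkhoff coefficient $\tau_k$, and then the orbit is stable \cite{SM}. If all $\gamma_k$ vanish, then
\begin{equation}\label{Gq}
G^q(z)=z+q\gamma\bar z^{q-1}+O(|z|^q)
\end{equation}
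also in the original coordinate. Time reversal $z\mapsto\bar z$ conjugates $G$ to its inverse, so $\gamma=ia$ with $a$ real. Replacing $x$ by $-x$ changes the sign of $a$. Until Section 5 we assume
\begin{equation}\tag{H}
\gamma_k=0\ \text{ for }1\le k\le\tfrac{q-3}2,\qquad a>0 .
\end{equation}

Write $Z=re^{i\theta}$. For a tangent vector $v\in\mathbb C$ put
$$Q(v)=\im(Z^{q-2}v^2),\qquad K(Z)=\{v:\ Q(v)\ge r^{q-2}|v|^2/q\}.$$

\begin{lemma}\label{cone}
For small $Z\ne0$, the derivative $DG$ maps $K(Z)$ into $K(G(Z))$, and $|DG\,v|\ge|v|$ for $v\in K(Z)$.
\end{lemma}

\begin{proof}
The quantities $Q$, $r$ and $|v|$ are unchanged when $Z$ and $v$ are both multiplied by $\lambda$. Apart from this rotation, the increments in one step are
$$\Delta Z=ia\bar Z^{q-1}+O(r^q),\qquad \Delta v=ia(q-1)\bar Z^{q-2}\bar v+O(r^{q-1}|v|).$$
Therefore
\begin{align*}
\Delta Q&=a(q-2)r^{2q-6}\re(\bar Z^2v^2)+2a(q-1)r^{2q-4}|v|^2+O(r^{2q-3}|v|^2)\\
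&\ge a\,(q-O(r))\,r^{2q-4}|v|^2,\\
\Delta|v|^2&=2a(q-1)Q+O(r^{q-1}|v|^2),\\
|\Delta(r^{q-2}|v|^2)|&\le a\,(3q-4+O(r))\,r^{2q-4}|v|^2 .
\end{align*}
Since $q>(3q-4)/q$, the quantity $Q-r^{q-2}|v|^2/q$ increases. The formula for $\Delta|v|^2$ gives the second claim.
\end{proof}

We shall keep only the part of each mirror over the interval
$$I=[-bw,w],\qquad b=\tfrac{21}{10}\ \text{ if }q=3,\qquad b=\tfrac32\ \text{ if }q\ge5,$$
where $w>0$ is small. Note that $b>1/\cos\frac\pi q$. The asymmetry of $I$ forces all long visits to begin and end at the right edge. Below, $c,C>0$ and the constants in $O(\cdot)$ do not depend on $w$ or on the orbit. We write $Z_j$ for an orbit of $G$ and $x_j$ for its abscissas. If two consecutive abscissas lie in $I$, then the corresponding points and their neighbours on the orbit are $O(w)$.

\begin{lemma}\label{edge}
Let $Z_0=re^{i\theta}$, with $x_0$ not in the interior of $I$.
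\begin{enumerate}
\item[(a)] If $x_1,\dots,x_q\in I$, then $-\pi/q-O(w)\le\theta\le O(w)$.
\item[(b)] If $x_{-q},\dots,x_{-1}\in I$, then $-O(w)\le\theta\le\pi/q+O(w)$.
\end{enumerate}
In both cases $x_0=w+O(w^2)$.
\end{lemma}

\begin{proof}
For $|j|\le q$ we have $x_j=\re(\lambda^jZ_0)+O(w^2)$. So $Z_0$ lies within $O(w^2)$ of the regular polygon $\{Z:\re(\lambda^jZ)\le w\text{ for all }j\}$. Its circumradius is $w/\cos\frac\pi q<bw$. Hence $x_0>-bw$, and so $x_0\ge w$. Thus $Z_0$ is within $O(w^2)$ of the side $\re Z=w$, on which $|\theta|\le\pi/q$. By (\ref{Gq}),
$$x_{\pm q}-x_0=\pm\,qa\,r^{q-1}\sin((q-1)\theta)+O(w^q).$$
The left side is at most $0$, with the upper sign in (a) and the lower sign in (b). Since $(q-1)|\theta|$ stays away from $\pi$, the claims follow.
\end{proof}

\begin{lemma}\label{trap}
Let $\mathcal N$ be the set of $Z_0\ne0$ such that $x_j\in I$ for all $j\ge0$. Then $\mathcal N$ lies on $q$ Lipschitz curves. At points of $\mathcal N$, the tangents of these curves are not in $K$.
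\end{lemma}

\begin{proof}
In one step,
$$\Delta\im Z^q=qa\,r^{2q-2}(1+O(r)),\qquad \Delta\re Z^q=O(r^{2q-1}).$$
Summing along an orbit in $\mathcal N$ gives $Z_j\to0$, then $\im Z_0^q<0$ and $|\re Z_0^q|\le O(w)\,|\im Z_0^q|$. So $\mathcal N$ lies in the $q$ convex sectors
$$Z=\omega\xi,\qquad \omega^q=-i,\qquad |\arg\xi|\le O(w).$$
The map $G$ takes the part of $\mathcal N$ in the sector of $\omega$ to the sector of $\lambda\omega$. In these coordinates it is $\xi\mapsto\xi-a\bar\xi^{q-1}+O(|\xi|^q)$.

Let $\delta$ be the difference of the $\xi$ coordinates of two points of $\mathcal N$ in one sector. Integrating the derivative along the segment between them shows that $\delta$ is replaced by $\delta-\varepsilon(\bar\delta+O(w)|\delta|)$, with $0<\varepsilon=O(w)$. So $\re\delta^2$ decreases. It tends to zero, and hence $\re\delta^2\ge0$. In each sector, $\mathcal N$ therefore lies on the graph of a 1-Lipschitz function of $\re\xi$.

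A tangent $v=\omega u$ of this graph has $\re u^2\ge0$. At a point of $\mathcal N$ this gives $Q(v)=-\re(\xi^{q-2}u^2)\le O(w)\,r^{q-2}|v|^2$.
\end{proof}

\section{The 2-periodic orbit in a truncated square}

Let $\Gamma_0$ and $\Gamma_1$ be the closed arcs of the lower and upper mirror over $I$. From the right and left ends of $\Gamma_0$ draw segments of slopes $1$ and $-1$ up to the axis $y=0$. Add their mirror images in that axis. Together with the arcs, they bound a convex table $\Omega_w$. It is a square whose lower vertex $V_0$ and upper vertex $V_1$ have been cut off.

\begin{theorem}\label{precise}
Assume (H). For all sufficiently small $w$, the billiard map of $\Omega_w$ has nonzero Lyapunov exponents almost everywhere and is Bernoulli.
\end{theorem}

The proof occupies this section and the next.

\subsection{Flights and blocks}

Reflect the square repeatedly in its sides, so that trajectories become straight between visits to the arcs. A trajectory through one of the two remaining right angles is continued straight and is counted as making two reflections.

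The images of $V_0$ and $V_1$ form a square lattice, parallel to the axes, with spacing $1+O(w)$. Around each lattice point, four copies of the removed piece form a closed \emph{scatterer} with four concave \emph{faces}. From now on, \emph{corner} means an endpoint of a face. Relative to $V_1$, the corners of its scatterer are $\pm(h_+,-h_+)$ and $\pm(h_-,h_-)$, where
\begin{equation}\label{h}
h_-+h_+=(b+1)w,\qquad h_--h_+=f(-bw)-f(w)=\frac{(b^2-1)w^2}{2R}+O(w^3).
\end{equation}
A scatterer lies in the convex hull of its corners and contains its long diagonal.

A \emph{flight} runs from a scatterer to the next point of contact with a scatterer. Such a point always exists, by periodicity for rational slopes and by density for irrational ones. A trajectory stops if it meets a corner. A flight is
\begin{itemize}
\item \emph{gliding} if it is a chord of one face;
\item \emph{axial} if it is a chord of $\Omega_w$ joining $\Gamma_0$ and $\Gamma_1$;
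\item \emph{free} otherwise.
\end{itemize}
A \emph{block} is a maximal run of successive collisions with the arcs joined by gliding or axial flights. A collision at a corner is counted in its block. Gliding flights have $\cos\psi=O(w)$ at their ends, and axial flights have $\psi=O(w)$. So a block is a single collision, or is gliding, or is axial.

Number the collisions of an axial block $1,\dots,k$, so that $x_1,\dots,x_k\in I$. Extending the adjacent free flights to the continued mirrors gives points $Z_0$ and $Z_{k+1}$ of the same $G$-orbit, with $x_0,x_{k+1}\notin I$.

\begin{lemma}\label{flights}
Let $\ell$ be the length of a free flight.
\begin{enumerate}
\item[(a)] Either $\ell\ge\sqrt2-O(w)$, or $\ell=1+O(w)$ and one end is a corner or has $\cos\psi=O(w)$.
\item[(b)] If the flight is adjacent to an axial block, then $\ell\ge c/w$, with one exception. For $q=3$, a block of exactly two collisions may have $\ell=1+O(w)$ on one side, but not on both.
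\end{enumerate}
\end{lemma}

\begin{proof}
(a) A flight that leaves a face and is not gliding leaves the convex hull of the scatterer, so it does not return to that scatterer. All scatterers of a column lie in a vertical strip of half-width $h_-$, and each long diagonal crosses this strip. So a flight within a column joins neighbours, and the same holds for rows. If such a flight is not axial, one of its ends lies on a face almost parallel to it. All other flights have $\ell\ge\sqrt2-O(w)$.

(b) By symmetry and time reversal, consider the flight that leaves the last collision $x_k$ of the block, on $\Gamma_0$. It makes an angle $O(w)$ with the vertical. If it ends in another column, then $\ell\ge c/w$. Otherwise it ends on the scatterer at $V_1$, although it misses $\Gamma_1$.

It cannot pass to the left of $\Gamma_1$, for it would then be leaving the strip. So it passes to the right of $(h_+,-h_+)$, but not to the right of $(h_-,h_-)$. By (\ref{h}),
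$$x_{k+1}>w,\qquad x_{k+1}-x_k\le\frac{h_--h_+}{h_-+h_+}+O(w^2)=\frac{(b-1)w}{2R}+O(w^2).$$

For $q\ge5$ this gives $x_k\ge w/2$. Then (\ref{lin}) gives $x_{k-1}\le-(1+\cos\frac\pi q)w+O(w^2)<-bw$, which contradicts $x_{k-1}\in I$.

For $q=3$ it gives $x_k\ge w/6$. If $k\ge3$, Lemma \ref{edge}(b) applied to $Z_{k+1}$ gives
$$x_k=\re(e^{2\pi i/3}Z_{k+1})+O(w^2)<0,$$
a contradiction. So $k=2$, and $x_1=-x_2-x_3+O(w^2)<0$. A short flight on the other side would require $x_1\ge w/6$.
\end{proof}

\subsection{Invariant cones}

A tangent vector is described by a Jacobi field. Here $J$ is the transversal displacement and $J'$ is the variation of the direction. Along a flight, $J$ is affine with slope $J'$. At a collision, with the usual sign convention, $J$ is continuous and
$$J'\mapsto J'-2J/d,\qquad d=R(s)\cos\psi\le\big(\tfrac23+O(w)\big)\cos\psi ,$$
where $R(s)$ is the radius of curvature at the collision.

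Let $D_0$ be a large constant, chosen below independently of $w$. We assign a \emph{reach} $D$ to each end of a free flight:
\begin{itemize}
\item $D=D_0$ if the adjacent block is axial and $\ell>2$;
\item otherwise, $D=0.1$ if the end is a corner or has $\cos\psi\le0.1$;
\item $D=0.68$ in the remaining cases.
\end{itemize}
Write $D^-$ for the reach at the start and $D^+$ for the reach at the arrival. Since $\sqrt2>1.41$, Lemma \ref{flights} gives, for small $w$,
\begin{equation}\label{gap}
\ell\ge D^-+D^++0.05 .
\end{equation}

\begin{lemma}\label{blocks}
If $D_0$ is large and $w$ is then taken small, the following holds. Let a free flight arrive at an interior point of a face with reach $D^+$. Let its Jacobi field satisfy $\Jin\ne0$ and $|\Jin|\ge D^+|\Jin'|$ at the arrival. Consider the block that starts there.
\begin{enumerate}
\item[(a)] If the block ends at a corner, then $J\ne0$ at that corner.
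\item[(b)] If the block is followed by a free flight with initial reach $D^-$, then $|\Jout|\le D^-|\Jout'|$ at the departure. Moreover $|J|+|J'|\le C|\Jout'|$ from the arrival to the departure. If the block is not axial, then also $|\Jout'|\ge|\Jin|/D^+$.
\item[(c)] If the block is infinite, then it is axial and the tangent vector at $Z_1$ lies in $K(Z_1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Single collisions.} Here $D^+=D^-=D\ge d$. Hence
$$|\Jout'|\ge(2/d-1/D)|\Jin|\ge|\Jin|/D\ge|\Jin'|,$$
which gives (b).

\emph{Gliding blocks.} Here both reaches are $0.1$. Let $\ell_j$ be the chord from collision $j$ to collision $j+1$. The angles it makes with the arc at its two ends have ratio $1+O(\ell_j)$, and $\sum\ell_j=O(w)$. So all $\ell_j$ and $d_j$ are comparable to one number $\ell_*$. The block is therefore finite, with $k$ collisions and $k\ell_*=O(w)$.

Put $e_j=\ell_j-d_j-d_{j+1}$. With signed lengths, this is a smooth function of the two endpoints, odd under their exchange, and its linear term vanishes. Thus $e_j=O(\ell_*^3)$.

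Let $J_j$ be the value of $J$ at collision $j$, let $J'_j$ be the slope after it, and let $J'_0=\Jin'$. Put
$$B_j=(-1)^{j-1}(J_j-d_jJ'_{j-1}),\qquad P_j=(-1)^jJ_j' .$$
The evolution equations become
$$P_j=P_{j-1}+2B_j/d_j,\qquad B_{j+1}=B_j+e_jP_j .$$
Normalize $\Jin=1$, so that $|P_0|\le10$ and $B_1=1+O(w)$. As long as the $B_i$ stay in $[\frac12,2]$, we have $|P_j|=O(k/\ell_*)$, and so
$$|B_{j+1}-B_1|=O(k^2\ell_*^2)=O(w^2).$$
By induction, all $B_j$ lie in $[\frac12,2]$. So $P_j$ increases, and $P_j\ge c/w$ for $j\ge1$. Finally, $|J_j|=|B_j+d_jP_{j-1}|$ is nonzero and is at most $O(w)P_k$. This proves (a) and (b).

\emph{Axial blocks with $D^+=D_0$.} Let $v_j$ be the tangent vector at $Z_j$. Up to errors $O(w)|v_j|$, the value of $J$ at collision $j$ is $\re v_j$. Likewise, the slopes before and after that collision are $\re((1-\bar\lambda)v_j)$ and $\re((\lambda-1)v_j)$. The hypothesis thus says that the line of $v_0$ is as close as we like to that of $e^{i\beta/2}$, provided $D_0$ is large and $w$ is small. Normalize $v_0$ to be close to $e^{i\beta/2}$.

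For $j\le q$, the value $J_j$ is then close to $\cos((2j-1)\beta/2)$. This is not zero, because $(2j-1)(q-1)$ is even and $q$ is odd. If the block has $k<q$ collisions, $\Jout'$ is close to $-2\sin(k\beta)\sin(\beta/2)\ne0$. These facts give (a) for corners of index at most $q$, and the bound $|J|+|J'|\le C|\Jout'|$ for $k<q$.

Suppose that the block has at least $q$ collisions. At $Z_0$ we have
$$Q(e^{i\beta/2})=r^{q-2}\sin((q-2)\theta+\beta).$$
By Lemma \ref{edge}(a), the argument of the sine lies in $[\pi/q,\pi-\pi/q]$ up to $O(w)$. As $\sin(\pi/q)\ge2/q$, we get $v_0\in K(Z_0)$. By Lemma \ref{cone}, every $v_j$ lies in $K$ and $|v_j|$ is nondecreasing. This proves (c).

Now let $j>q$ be the index of a final corner, or let $j=k+1$ if the block is followed by a free flight. Lemma \ref{edge}(b) applies to $Z_j$, and at that point
\begin{align*}
Q(i)&=-r^{q-2}\sin((q-2)\theta)\le O(w)\,r^{q-2},\\
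Q(e^{-i\beta/2})&=r^{q-2}\sin((q-2)\theta-\beta)<0 .
\end{align*}
Since $v_j\in K$, it makes an angle at least $c$ with the lines of $i$ and of $e^{-i\beta/2}$. These lines are the kernels of $\re v$ and of $\re((1-\bar\lambda)v)$. At a corner we therefore get $J\ne0$. At an exit we get $|\Jout'|\ge c|v_{k+1}|$, and $|v_{k+1}|$ bounds all the earlier $|v_j|$.

So $|J|+|J'|\le C|\Jout'|$ in every case, with $C$ independent of the large number $D_0$. Taking $D_0\ge C$ proves (b) whenever $D^-=D_0$.

\emph{The exceptional blocks.} There remain the blocks with $q=3$, two collisions, and reach $0.68$ on one side. Up to relative errors $O(w)$ in the transfer matrix,
$$J_2=\Jin'-2\Jin,\qquad \Jout'=3\Jin-2\Jin' .$$
If $D^+=D_0$ and $D^-=0.68$, then $|\Jout/\Jout'|$ is close to $2/3<0.68$, as required. If $D^+=0.68$, then $J_2\ne0$, and $|\Jout'|\ge|\Jin|/20$ because $3-2/0.68>1/20$. In this case the outgoing flight has $D^-=D_0$, so (b) holds for large $D_0$.
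\end{proof}

Let $Y\subset M$ be the set of bounces at interior points of the arcs that start a free flight. From here on $x$ denotes a point of $Y$, identified with its flight. The set $Y$ has four connected open pieces $Y_j^\pm$. The flights in $Y_j^\pm$ leave $\Gamma_j$ towards the right ($+$) or left ($-$) pair of straight sides.

On each piece we use as coordinates the direction $\varphi$ of the initial line and its signed distance $\eta$ from a fixed point of $\Gamma_j$. The invariant area is $d\eta\,d\varphi$. The components $(d\eta,d\varphi)$ of a vector are the values $(J,J')$ at a point within $O(w)$ of the start. Each piece is a bounded region whose boundary consists of finitely many curves of finite length.

Let $F$ be the first return map to $Y$. It is defined when the flight and the following block are finite and meet no corner. It is an area preserving diffeomorphism between open subsets of $Y$. For any free flight $x$, set
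$$C^u(x)=\{|J|\le D^-|J'|\text{ at the start}\},\qquad
C^s(x)=\{|J|\le D^+|J'|\text{ at the arrival}\}.$$
By (\ref{gap}), these cones meet only at $0$.

\begin{proposition}\label{hyp}
Put $\Lambda=1.07$. Wherever the iterates are defined, the following hold.
\begin{enumerate}
\item[(a)] $DF$ maps the complement of $C^s(x)$ into $C^u(Fx)$.
\item[(b)] For $v\in C^u(x)$ we have $|J'(DF^nv)|\ge c\Lambda^n|J'(v)|$. Moreover $|J|+|J'|\le C|J'(DFv)|$ along the flight $x$ and the following block.
\item[(c)] The set where some forward iterate of $F$ is undefined is a countable union of Borel sets, each lying on a Lipschitz curve. At the points of each set, the tangent of its curve lies in $C^s$ whenever it exists.
\end{enumerate}
The same statements hold for $F^{-1}$, with $C^u$ and $C^s$ exchanged.
\end{proposition}

\begin{proof}
Part (a) is Lemma \ref{blocks}(b). For a nonzero $v\in C^u(x)$, (\ref{gap}) gives
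$$|\Jin|\ge(\ell-D^-)|J'|\ge(D^++0.05)|J'| .$$
If the next block is not axial, $|J'|$ is therefore multiplied by at least $1+0.05/0.68>\Lambda$. If $\ell\ge c/w$, it is multiplied by at least a constant times $1/w$. The only other steps enter an exceptional block along its short flight. Such a step loses at most a constant factor, and it is followed by a flight with $\ell\ge c/w$. This proves the first claim of (b). The second follows from Lemma \ref{blocks}(b), since $J$ is affine along the flight.

For (c), suppose that $F$ is undefined at $x$ because the orbit meets a corner. The nearby orbits whose corresponding line passes through that corner form a smooth curve. Its tangent is a Jacobi field vanishing at the corner. This tangent lies in $C^s(x)$, by definition if the flight $x$ itself ends at the corner, and by Lemma \ref{blocks}(a) otherwise. If instead the next block is infinite, use Lemmas \ref{trap} and \ref{blocks}(c). Countably many such curves suffice. Their preimages under iterates of $F$ also have tangents in $C^s$, by (a) and the disjointness of the cones.

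The last statement follows by time reversal.
\end{proof}

\section{Ergodicity}

Fix $w$ as above. We use the following known facts about billiards bounded by finitely many analytic arcs. Lyapunov exponents exist almost everywhere. If they are nonzero almost everywhere, then almost every point has local stable and unstable manifolds tangent to the Oseledets directions, and both families are absolutely continuous \cite{KS}. If in addition all powers of $T$ are ergodic, then $T$ is a K-system \cite{KS} and is Bernoulli \cite{CH,OW}.

Almost every orbit has irrational slope in the unfolding and so reaches the arcs. By Lemma \ref{trap}, almost no block is infinite. Hence almost every orbit visits $Y$, and it does so with positive frequency by the ergodic theorem. Proposition \ref{hyp} then shows that the exponents are nonzero, and that the unstable and stable directions lie in $C^u$ and $C^s$. It remains to prove that all powers of $T$ are ergodic.

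\subsection{The size of invariant curves}

An \emph{unstable curve} of $x\in Y$ is a connected piece, through $x$ and tangent to $C^u$, of the image under some $F^n$ of a local unstable manifold at $F^{-n}x$. Stable curves are defined in the same way. The next estimate is of a standard kind (compare \cite{LW}), but we must allow for blocks of unbounded length.

\begin{lemma}\label{size}
Outside a set of area $O(\delta)$, every $x\in Y$ has a stable and an unstable curve of length at least $\delta$ on each side of $x$.
\end{lemma}

\begin{proof}
Call a flight \emph{$\rho$-close} if its line passes within $\rho$ of a corner that lies within $0.1$ of the flight. The lines passing within $\rho$ of a given corner have measure $O(\rho)$. Each of them carries a bounded number of flights that come within $0.1$ of that corner. So the $\rho$-close flights have measure $O(\rho)$.

For $j\ge1$, let $S_j(x)$ be the set of flights from $F^{-j}x$, included, to $F^{-j+1}x$, excluded. Let $C_1$ be a large constant. Discard $x$ if it is within $\delta$ of $\partial Y$, or if some $S_j(x)$ contains a $C_1\delta\Lambda^{-j}$-close flight. For fixed $j$ the sets $S_j(x)$ are disjoint, and passing from $x$ to one of these flights preserves area. So the discarded set has area $O(\delta\sum_j\Lambda^{-j})=O(\delta)$.

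At almost every point the cones vary continuously nearby. By Proposition \ref{hyp}(a), almost every point therefore has a local unstable manifold tangent to $C^u$. Let $x$ be a typical point that was not discarded. By recurrence, there are $\varepsilon>0$ and arbitrarily large $n$ such that this manifold at $F^{-n}x$ has length at least $\varepsilon$ on each side.

Follow one side from $F^{-n}x$, as long as two conditions hold: the orbits meet the same sequence of faces up to the $n$-th return, and the image under $F^n$ has length less than $\delta$. By Proposition \ref{hyp}(b), the piece followed has length $O(\delta\Lambda^{-n})$, which is less than $\varepsilon$ for large $n$. By the same estimate, the line of each flight in $S_j(x)$ moves by $O(\delta\Lambda^{-j})$ near that flight. So, if $C_1$ is large, none of these flights reaches a corner. The faces are concave, so the sequence of faces can change only when a flight reaches a corner. Hence the image attains length $\delta$.

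For stable curves, reverse time. We then also discard $x$ if its own flight is $C_1\delta$-close. This suffices because a vector $v\in C^s(x)$ has $|J|\le D_0|J'|$ at the arrival, and so $|J|+|J'|=O(\|v\|)$ along the whole flight.
\end{proof}

\subsection{Invariant functions}

Fix $N\ge1$. Let $g$ be a bounded real measurable function on $M\times\mathbb Z_N$ that is invariant under $(x,i)\mapsto(Tx,i+1)$. We shall show that $g$ is constant. This implies that $T^N$ is ergodic, since a bounded $T^N$-invariant function $\phi$ gives such a function $g(x,i)=\phi(T^{-i}x)$.

On $Y\times\mathbb Z_N$, the function $g$ is invariant under $(x,i)\mapsto(Fx,i+m(x))$, where the return time $m$ is locally constant. We denote this map by $F$ too, and omit the index $i$ when it plays no role.

\medskip\noindent\emph{Step 1: $g$ has bounded variation on $Y$.}
The Hopf argument and absolute continuity give the following. For almost every pair $(x,x')$ such that a stable curve of $x$ crosses an unstable curve of $x'$, we have $g(x)=g(x')$.

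The reach $D^-$ is locally constant on $Y$ off finitely many curves of finite length. On a disc where it is constant, unstable curves satisfy $|d\eta/d\varphi|\le D^-+O(w)$. By (\ref{gap}), stable curves there satisfy $|d\eta/d\varphi|\ge D^-+0.05-O(w)$. So the two families lie in fixed disjoint closed cones.

Hence there is a constant $C_2$ with the following property. Suppose that $|x-x'|<\delta$, and that both points are at distance more than $2C_2\delta$ from $\partial Y$ and from the jumps of $D^-$. If both have invariant curves of length $C_2\delta$ on each side, then the stable curve of $x$ crosses the unstable curve of $x'$. By Lemma \ref{size}, the points of $Y$ that fail these conditions have area $O(\delta)$.

Extend $g$ by zero from a piece of $Y$ to the coordinate plane. We obtain
$$\iint_{|x-x'|<\delta}|g(x)-g(x')|\,dx\,dx'=O(\delta^3).$$
For a standard mollifier $\chi_\delta$, this gives $\|\nabla(g*\chi_\delta)\|_{L^1}=O(1)$. So the derivative of $g$ is a finite vector measure.

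\medskip\noindent\emph{Step 2: this measure vanishes on $Y$.}
Write the rotated gradient of $g$ on $Y$ as $v\,\nu$, where $\nu$ is a finite positive measure and $v$ is a unit vector field. Two properties of this decomposition are needed.

First, the rotated gradient is the Hamiltonian vector field of $g$. Since $F$ preserves area and $g$, the map $DF$ carries this vector measure to itself, up to sign. Thus $F$ preserves $\nu$-null sets in its domain, and $v(Fx)$ is parallel to $DF\,v(x)$ for $\nu$-almost every $x$ there. Also, for Borel sets $E$ in the domain of $F^n$,
\begin{equation}\label{push}
\int_{F^nE}|J'(v)|\,d\nu=\int_E|J'(DF^nv)|\,d\nu .
\end{equation}

Second, on any Lipschitz curve $\nu$ is absolutely continuous with respect to length, and $v$ is tangent to the curve $\nu$-almost everywhere \cite[Theorem 3.77]{AFP}.

Let $E$ be the set where all forward iterates are defined and $v\in C^u$. By (\ref{push}) and Proposition \ref{hyp}(b),
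$$c\Lambda^n\int_E|J'(v)|\,d\nu\le\nu(Y\times\mathbb Z_N)<\infty\qquad\text{for all }n .$$
Since $J'$ does not vanish on nonzero vectors of $C^u$, we get $\nu(E)=0$.

By Proposition \ref{hyp}(a), the set where all forward iterates are defined and $v\notin C^s$ is mapped into $E$, up to a null set. So it is null too. On the set where some forward iterate is undefined, Proposition \ref{hyp}(c) and the second property give $v\in C^s$ almost everywhere. Thus $v\in C^s$ holds $\nu$-almost everywhere.

The same argument for $F^{-1}$ shows that $v\in C^u$ holds $\nu$-almost everywhere. The two cones have no common unit vector, so $\nu=0$. Hence $g$ is constant almost everywhere on each set $Y_j^\pm\times\{i\}$.

\medskip\noindent\emph{Step 3: the constants agree.}
Use lattice coordinates in the unfolding, with $V_0=(0,0)$ and $V_1=(0,1)$. The reflections fixing a lattice point preserve the sign of a slope. So a flight whose direction is far from the axes belongs to a piece determined by this sign and by the type of its starting scatterer. At copies of $V_0$, positive slope gives $Y_0^+$ and negative slope gives $Y_0^-$. At copies of $V_1$, negative slope gives $Y_1^+$.

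Consider the two flights from the middle of $\Gamma_0$ to the middles of the left and lower faces of the scatterer at $(2,1)$. This scatterer is a copy of the one at $V_1$. Both flights lie in $Y_0^+$. After one collision, both leave with negative slope, so their images lie in $Y_1^+$. The two faces belong to adjacent squares of the unfolding, so the return times differ by one. The same holds for nearby flights. Consequently $g$ takes a single value on $(Y_0^+\cup Y_1^+)\times\mathbb Z_N$.

A flight to the left face of the scatterer at $(1,1)$ links $Y_0^+$ to $Y_0^-$. Its mirror image links $Y_1^+$ to $Y_1^-$. So $g$ is constant on $Y\times\mathbb Z_N$, and therefore on $M\times\mathbb Z_N$. This proves Theorem \ref{precise}. \qed

\section{Billiards without islands}

To obtain Theorem \ref{main}, we need a polynomial $f$ satisfying (H) for each odd $q$.

Adding $tx^n$ to $f$, with $n\ge3$, changes $\mathcal L$ by $-t(x^n+x'^n)$ plus terms of higher degree. Up to $O(|z|^n)$, this composes $G$ on both sides with the kick
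$$z\mapsto z-\frac{i\,nt}{\sin\beta}\Big(\frac{z+\bar z}2\Big)^{n-1}.$$
The terms of (\ref{nf}) of degree less than $n-1$ are unchanged. A resonant coefficient of degree $n-1$ changes by twice the corresponding coefficient of the kick.

Start with $f=x^2/2R$. For $n=2k+2<q$, the coefficient $\gamma_k$ changes by a nonzero imaginary multiple of $t$. When $\gamma_1,\dots,\gamma_{k-1}$ vanish, $\gamma_k$ is itself imaginary. So we can choose the coefficients of $x^4,x^6,\dots,x^{q-1}$ in turn to make every $\gamma_k$ vanish.

For the resulting even polynomial the map $G$ is odd. Since $q-1$ is even, (\ref{Gq}) gives $a=0$. Finally, adding $tx^q$ gives
$$a=-\frac{2^{2-q}\,q\,t}{\sin\beta},$$
which is positive for $t<0$. So (H) holds, and Theorem \ref{main} follows from Theorem \ref{precise}.

\subsection{The resonance of order three}

For $q=3$ we have $L=3R/2$. This lies on the locus $4(L-R_0)(L-R_1)=R_0R_1$ excluded in \cite{KP}. There is no Birkhoff coefficient to cancel, and $a=-\sqrt3\,f'''(0)/6$. Thus any two symmetric analytic mirrors with $L=3R/2$ and $R'\ne0$ at the bounces, once cut short enough, belong to an ergodic convex table. An example is
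$$f(x)=\tfrac34x^2-x^3 .$$

\subsection{A vanishing first Birkhoff coefficient}

For $q=5$ we have $L=1$ and $R=1-1/\sqrt5$, and formula (\ref{tau}) applies to
$$f(x)=\frac{x^2}{2R}+a_4x^4-x^5 .$$
Here $R'=0$ and $R''=3/R-24R^2a_4$. So $\tau_1$ vanishes exactly when
$$a_4=\frac{2-R}{12R^3},$$
in agreement with \cite{JZ}. For every other value of $a_4$, the 2-periodic orbit of $\Omega_w$ is stable by \cite{KP}. For this value and small $w$, the billiard is Bernoulli. The orbit and its eigenvalues are the same in both cases.

The case of an irrational rotation number is not covered by our method, which depends on the resonant term $\bar Z^{q-1}$. With smooth mirrors, such a rotation number would have to be Liouville, since Diophantine elliptic points are stable \cite{FK}.

\end{document}
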